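\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\widetilde{\mathscr{V}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cq}{\hfill$\square$}

\title{A short proof of the continuity of shuffled vernation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanfir associated with each c\`adl\`ag excursion without negative jumps a compact
space made of loops and branches, its shuffled vernation tree. He proved that this
coding is continuous for the Gromov--Hausdorff--Prokhorov topology at every excursion
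that avoids the discontinuities of the shuffle. We give a short and self-contained
proof of this theorem. Writing the tree distance as a total variation norm yields all
the geometric estimates at once. We then observe that distances converge outside a
countable set of times, and that one finite set of times is a net for all the spaces
with large index. No time change has to be constructed. In a last section, we also
recover the functional version of the theorem.
\end{abstract}

\section{Introduction and presentation of the results}

\subsection{Background and motivations}

A continuous excursion codes a real tree, and this tree depends continuously on the
excursion: see Le Gall~\cite{LG}. Many scaling limits of random trees are proved in
this way. Curien \& Kortchemski~\cite{CK} introduced a coding of looptrees in which
each jump of an excursion becomes a circle. Spaces with both circles and branches were
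then built independently by Blanc-Renaudie~\cite{BR}, Khanfir~\cite{Kh} and
Marzouk~\cite{Ma}. Khanfir calls them vernation trees.

The coding of these spaces is not continuous, since an accumulation of small jumps may
raise the excursion a lot while producing almost no distance. Khanfir's remedy is to
rearrange the attachment points along each loop by means of a \emph{shuffle}. His main
limit theorem~\cite[Theorem 1.6]{Kh} states that the shuffled coding is continuous
under a mild condition. He applies it to stable looptrees and to exchangeable discrete
looptrees. Limit theorems for random looptrees are obtained by other methods by
Marzouk~\cite{Ma} and Kortchemski \& Marzouk~\cite{KM}, but we know of no other proof
of this deterministic theorem. Our purpose is to give a simpler one.

\subsection{Description of the shuffled coding}

The definitions of this section come from~\cite{Kh}.

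\begin{definition}
An \emph{excursion} is a c\`adl\`ag function $f:[-1,1]\to[0,\infty)$ with no negative
jump that vanishes on $[-1,0)\cup\{1\}$.\cq
\end{definition}

\noindent
With the convention $f(r-)=0$ for $r=-1$, we set for $r,t\in[-1,1]$ and $-1\le s\le t$
\[
\Delta_r=f(r)-f(r-),\qquad
x_r^t=\mathbf 1_{\{r\le t\}}\Big(\inf_{[r,t]}f-f(r-)\Big)_+,\qquad
d_f(s,t)=d_f(t,s)=f(s)+f(t)-2\inf_{[s,t]}f .
\]
Note that $0\le x_r^t\le\Delta_r$. We call $r$ a \emph{jump time} when $\Delta_r>0$,
and sums over $r$ range over jump times. Following~\cite{CK}, we write $r\preceq t$
when $r\le t$ and $f(r-)\le\inf_{[r,t]}f$. This holds whenever $x_r^t>0$. Let
$(\C,\delta)$ be the circle $\mathbb R/\mathbb Z$ of perimeter $1$.

\begin{definition}\label{def:shuffle}
A \emph{shuffle} is a Borel family $\Phi=(\phi_\Delta)_{\Delta>0}$ of surjective maps
$\phi_\Delta:[0,1]\to\C$, left-continuous with right limits, such that
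\[
\omega(\eta)=\sup_{0<\Delta\le\eta}\ \sup_{0<y\le1}
\Big|\frac2y\,\delta\big(\phi_\Delta(0),\phi_\Delta(y)\big)-1\Big|
\]
is finite for all $\eta>0$ and tends to $0$ as $\eta\to0$.\cq
\end{definition}

\noindent
In particular, each $\phi_\Delta$ is continuous at $0$. A shuffle is fixed throughout.
For a jump time $r$, the \emph{angle} of $t$ on the loop $r$ is
$p_r^t=\phi_{\Delta_r}(x_r^t/\Delta_r)\in\C$. We define
\begin{equation}\label{eq:D}
D_f(s,t)=d_f(s,t)+\sum_r e_r^{s,t},\qquad\text{where}\quad
e_r^{s,t}=2\Delta_r\,\delta(p_r^s,p_r^t)-|x_r^s-x_r^t| .
\end{equation}
This is the function denoted by $\widetilde d^{\mathsf V}_f$ in~\cite{Kh}. We check in
Section~\ref{sec:one} that it is a pseudo-distance and that the quotient $\V_f$ of
$[0,1]$ by $\{D_f=0\}$ is compact. The \emph{shuffled vernation tree} is the space
$\V_f$, rooted at the class of $1$ and weighted by the image of the Lebesgue measure on
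$[0,1]$.

\subsection{Continuity of the coding}

Recall that $f_n\to f$ for the Skorokhod topology when there are increasing bijections
$\lambda_n$ of $[-1,1]$ such that $\lambda_n\to\mathsf{id}$ and
$f_n\circ\lambda_n\to f$ uniformly. The Skorokhod topology for maps $[0,1]\to\C$ is
defined likewise. The pointed Gromov--Hausdorff--Prokhorov (GHP) distance between two
rooted and weighted compact spaces $X,X'$ is
\[
\inf_{\mathcal R,\nu}\ \max\Big(\tfrac12\operatorname{dis}(\mathcal R),\,1-\nu(\mathcal R)\Big),
\qquad
\operatorname{dis}(\mathcal R)=\sup_{(a,a'),(b,b')\in\mathcal R}|d(a,b)-d'(a',b')| .
\]
Here $\nu$ is a coupling of the two measures, and $\mathcal R$ is a compact subset of
$X\times X'$ that projects onto both factors and contains the pair of roots: see
Khezeli~\cite{Khe}. We prove the following result, which is~\cite[Theorem 1.6]{Kh}.

\begin{theorem}\label{thm:main}
Let $f_n,f$ be excursions with $f_n\to f$ for the Skorokhod topology. Assume that for
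every jump time $r$ of $f$:
\begin{enumerate}
\item[$(a)$] $\Delta\mapsto\phi_\Delta$ is continuous at $\Delta_r$ for the Skorokhod topology;
\item[$(b)$] $\phi_{\Delta_r}$ is continuous at each $y>0$ such that $x_r^t=y\Delta_r$
for more than one time $t$.
\end{enumerate}
Then $\V_{f_n}\to\V_f$ for the pointed GHP topology.
\end{theorem}

\noindent
Together, $(a)$ and $(b)$ are exactly the condition
$B_f\cap\mathrm B(\Phi)=\emptyset$ of~\cite{Kh}. There, Theorem~\ref{thm:main} is
deduced from the convergence of $D_{f_n}$ to $D_f$ in a bivariate Skorokhod
space~\cite[Theorem 4.1]{Kh}. We do not need that statement, but we recover it in the
following form.

\begin{theorem}\label{thm:func}
Under the same assumptions, there are increasing bijections $\kappa_n$ of $[-1,1]$ such
that $\kappa_n\to\mathsf{id}$ and $D_{f_n}(\kappa_n(s),\kappa_n(t))\to D_f(s,t)$
uniformly.
\end{theorem}

\subsection{Outline and relation to earlier work}

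The delicate part of Khanfir's proof is the construction, through a long chain of
parameters, of a time change that aligns the discontinuities of $D_{f_n}$ with those of
$D_f$. Our starting point is that the metric space does not see these discontinuities.
Since $\phi_\Delta$ is onto, a loop is a full circle whatever the order in which its
points are visited. Finitely many times, chosen away from the discontinuities,
therefore mark out a big loop of $f$, and the same times mark out the corresponding
loop of $f_n$.

Section~\ref{sec:one} studies a single excursion. It replaces the calculus of common
ancestors of~\cite[Section 2]{Kh} by one total variation identity.
Section~\ref{sec:limit} proves Theorem~\ref{thm:main}. Section~\ref{sec:func} is a
complement that proves Theorem~\ref{thm:func}.

Several ideas are borrowed. From~\cite{Kh} we keep the separation of small and big
jumps, the estimate for the small ones (Lemma~\ref{lem:bounds}$(i)$), the use of
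surjectivity to get compactness and, in Section~\ref{sec:func} only, the matching of
crossing times. The measures $m_t$ below are a deterministic version of the exploration
process of Le Gall \& Le Jan~\cite{LGLJ}, indexed by time rather than by height.
Combining finite-dimensional convergence with finite nets is a classical scheme, used
for trees by Aldous~\cite{Al}.

No result of these papers is used in the proofs. We only need the following standard
fact~\cite[Section 12, Lemma 1]{Bi}: for a c\`adl\`ag function on a compact interval
and $\eps>0$, there is a finite subdivision $(t_i)$ such that the function oscillates
by less than $\eps$ on each $[t_{i-1},t_i)$. In particular, only finitely many jumps
exceed $\eps$.

\section{Shuffled vernation tree coded by an excursion}\label{sec:one}

In this section, we fix an excursion $f$ and a number $M>0$ with $f\le M$. We set
$K=1+\omega(M)$.

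\subsection{Measures associated with an excursion}

For $t\in[-1,1]$, let $F_t(q)=\inf_{[\min(q,t),t]}f$. This function of $q\in[-1,1]$ is
right-continuous and non-decreasing, and it goes from $0$ to $f(t)$. It is thus the
distribution function of a measure $m_t$ of mass $f(t)$, carried by $[-1,t]$. For
$-1<r\le t$ we have $F_t(r-)=\min(f(r-),F_t(r))$, so the atoms of $m_t$ are
\[
m_t(\{r\})=x_r^t .
\]
We set $h_r^t=m_t((r,1])$, which equals $f(t)-\inf_{[r,t]}f$ when $r\le t$. We say that
$r$ is a \emph{fork} of $(s,t)$ when $x_r^s$ and $x_r^t$ are positive and distinct.
Finally, $\|\cdot\|$ is the total variation norm.

\begin{lemma}\label{lem:measure}
Let $r,s,t\in[-1,1]$.
\begin{enumerate}
\item[$(i)$] We have $d_f(s,t)=\|m_s-m_t\|$.
\item[$(ii)$] The pair $(s,t)$ has at most one fork. If $r$ is its fork, then
$h_r^s+h_r^t\le d_f(s,t)$.
\item[$(iii)$] If $r\preceq t$, then $m_t$ and $m_r$ agree on $[-1,r)$.
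\end{enumerate}
\end{lemma}

\begin{proof}
Assume $s\le t$ and let $I=\inf_{[s,t]}f$. All three points come from the identity
\begin{equation}\label{eq:min}
F_t=\min(F_s,I)\quad\text{on }[-1,s].
\end{equation}
On $[-1,s]$, the function $F_s-F_t=(F_s-I)_+$ is non-decreasing, so $m_s-m_t$ is a
positive measure of mass $f(s)-I$. On $(s,1]$, the measure $m_s$ vanishes and $m_t$ has
mass $f(t)-I$. This gives $(i)$.

A fork $r$ satisfies $r\le s$, and \eqref{eq:min} forces $F_s(r-)<I<F_s(r)$. This holds
for at most one $r$, and then $h_r^s\le f(s)-I$ and $h_r^t=f(t)-I$. This gives $(ii)$.

For $(iii)$, apply \eqref{eq:min} with $s=r$ and note that $F_r\le f(r-)\le I$ on
$[-1,r)$.
\end{proof}

Let $m_t^{\mathrm c}$ be the diffuse part of $m_t$. By $(i)$, we have
$d_f(s,t)=\|m_s^{\mathrm c}-m_t^{\mathrm c}\|+\sum_r|x_r^s-x_r^t|$, so \eqref{eq:D}
becomes
\begin{equation}\label{eq:D2}
D_f(s,t)=\|m_s^{\mathrm c}-m_t^{\mathrm c}\|+2\sum_r\Delta_r\,\delta(p_r^s,p_r^t).
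\end{equation}
This is a sum of pseudo-distances, and the next lemma shows that it is finite. As
$m_t=0=m_1$ for $t<0$, the quotients of $[-1,1]$ and of $[0,1]$ are the same.

\subsection{Bounds on the pseudo-distance, and compactness}

\begin{lemma}\label{lem:bounds}
Let $s,t\in[-1,1]$.
\begin{enumerate}
\item[$(i)$] For all $\eta>0$, we have
$\sum_{r:\,\Delta_r\le\eta}|e_r^{s,t}|\le2M\omega(\eta)+\eta$.
\item[$(ii)$] If $r$ is a jump time with $r\preceq s$ and $r\preceq t$, then
$D_f(s,t)\le K(h_r^s+h_r^t)+2\Delta_r\,\delta(p_r^s,p_r^t)$.
\item[$(iii)$] If $(s,t)$ has no fork, then $D_f(s,t)\le Kd_f(s,t)$. If it has a fork
$r$, then
\[
D_f(s,t)\le Kd_f(s,t)+2\Delta_r\,\delta(p_r^s,p_r^t)\le Kd_f(s,t)+\Delta_r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ is not a fork, then $x_r^s$ and $x_r^t$ are equal or one of them is zero, so
$|e_r^{s,t}|\le\omega(\Delta_r)|x_r^s-x_r^t|$ by Definition~\ref{def:shuffle}. For the
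fork, we use $|e_r^{s,t}|\le\Delta_r$. Since
$\sum_r|x_r^s-x_r^t|\le d_f(s,t)\le2M$, we obtain $(i)$ and the first half of $(iii)$.

In the situation of $(ii)$, the measures $m_s$ and $m_t$ agree on $[-1,r)$, so this
interval does not contribute to \eqref{eq:D2}. For a jump time $q>r$, the triangle
inequality through $\phi_{\Delta_q}(0)$ gives
$2\Delta_q\delta(p_q^s,p_q^t)\le K(x_q^s+x_q^t)$. Adding the diffuse parts, we see that
$(r,1]$ contributes at most $K(h_r^s+h_r^t)$. This proves $(ii)$. The second half of
$(iii)$ follows from $(ii)$ and Lemma~\ref{lem:measure}$(ii)$.
\end{proof}

The points of a loop are reached at explicit times. For $r,y\in[0,1]$, let
\[
u=\tau(r,y)=\inf\{t\ge r: f(t)\le f(r-)+y\Delta_r\}.
\]
As $f(1)=0$ and $f$ has no negative jump, we have
$f(u)=\inf_{[r,u]}f=f(r-)+y\Delta_r$. Hence
\begin{equation}\label{eq:tau}
r\preceq u,\qquad x_r^u=y\Delta_r,\qquad h_r^u=0 .
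\end{equation}

\begin{proposition}\label{prop:compact}
The space $\V_f$ is compact.
\end{proposition}

\begin{proof}
Let $(s_n)$ be a sequence in $[0,1]$. After extraction, it tends to some $s$, either
with $s_n\ge s$ for all $n$ or with $s_n<s$ for all $n$. Let $t=s$ in the first case
and $t=\tau(s,0)$ in the second. In both cases, $d_f(s_n,t)\to0$.

If, along a subsequence, $(s_n,t)$ has no fork or the jump at its fork tends to $0$,
then $D_f(s_n,t)\to0$ along it by Lemma~\ref{lem:bounds}$(iii)$. Otherwise, we may
assume that the fork is a fixed time $r$, so that $h_r^{s_n}\to0$, and that $p_r^{s_n}$
converges in $\C$. By surjectivity, the limit is some $\phi_{\Delta_r}(y)$. Then
$D_f(s_n,\tau(r,y))\to0$ by Lemma~\ref{lem:bounds}$(ii)$ and \eqref{eq:tau}.
\end{proof}

Each $D_f(s,\cdot)$ is Borel by \eqref{eq:D} and $\V_f$ is separable, so the projection
$[-1,1]\to\V_f$ is Borel. The measure of $\V_f$ is thus well defined.

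\section{Convergence of the metric spaces}\label{sec:limit}

From now on, we work under the assumptions of Theorem~\ref{thm:main}. We take $M$
larger than $f$ and all the $f_n$, and we write $D=D_f$ and $D_n=D_{f_n}$. Quantities
refer to $f$ unless they carry the argument $(f_n)$.

Let $\lambda_n$ be as in the definition of $f_n\to f$, and set $r_n=\lambda_n(r)$. If
$r$ is a jump time of $f$ and $s,t$ are continuity times of $f$, then
\begin{equation}\label{eq:conv}
\Delta_{r_n}(f_n)\to\Delta_r,\qquad x_{r_n}^t(f_n)\to x_r^t,\qquad
h_{r_n}^t(f_n)\to h_r^t,\qquad d_{f_n}(s,t)\to d_f(s,t).
\end{equation}
Indeed, the left-hand sides are given by the same formulas for $f_n\circ\lambda_n$ at
the times $r$, $\lambda_n^{-1}(s)$ and $\lambda_n^{-1}(t)$. For $\eta>0$, let $A_\eta$
be the finite set $\{r:\Delta_r>\eta/2\}$. The uniform convergence of
$f_n\circ\lambda_n$ also shows that, for large $n$,
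\begin{equation}\label{eq:big}
\text{every jump of $f_n$ larger than $\eta$ occurs at a time $r_n$ with $r\in A_\eta$.}
\end{equation}

\subsection{Distances between good times}

Let $G$ be the set of continuity times $t\in[-1,1]$ of $f$ such that $\phi_{\Delta_r}$
is continuous at $x_r^t/\Delta_r$ for every jump time $r$. We call its elements
\emph{good times}.

\begin{lemma}\label{lem:good}
The set $G$ contains $1$ and has a countable complement. For all $s,t\in G$ and every
jump time $r$, we have $p_{r_n}^t(f_n)\to p_r^t$ and $D_n(s,t)\to D(s,t)$.
\end{lemma}

\begin{proof}
The time $1$ is good because $f$ is continuous at $1$ and $x_r^1=0$. There are
countably many jump times $r$, and each $\phi_{\Delta_r}$ has countably many
discontinuities. None of them is at $0$, so each excludes at most one time by $(b)$.

By $(a)$, for each jump time $r$ there are increasing bijections $\mu_n$ of $[0,1]$,
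tending uniformly to the identity, such that
\begin{equation}\label{eq:mu}
\sup_{y\in[0,1]}\delta\big(\phi_{\Delta_{r_n}(f_n)}(y),\phi_{\Delta_r}(\mu_n(y))\big)\longrightarrow0 .
\end{equation}
With \eqref{eq:conv} and the definition of $G$, this gives $p_{r_n}^t(f_n)\to p_r^t$,
and so $e_{r_n}^{s,t}(f_n)\to e_r^{s,t}$. In \eqref{eq:D}, the first term and the terms
indexed by $A_\eta$ thus converge. By \eqref{eq:big}, Lemma~\ref{lem:bounds}$(i)$
bounds all the others, so
\[
\limsup_{n\to\infty}|D_n(s,t)-D(s,t)|\le4M\omega(\eta)+2\eta .
\]
We conclude by letting $\eta\to0$.
\end{proof}

\subsection{A common finite net}

\begin{lemma}\label{lem:net}
For each $\eps>0$, there is a finite set $S\subset G$ containing $1$ such that every
time is within distance $3K\eps$ of $S$, both for $D$ and for $D_n$ with $n$ large
enough.
\end{lemma}

\begin{proof}
The set $S$ will depend only on $f$, $M$ and $\eps$. The claim for $D$ is therefore the
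case of the constant sequence $f_n=f$, and we only treat $D_n$.

\emph{Times for the tree.} Take $-1=t_0<\dots<t_k=1$ such that $f$ oscillates by less
than $\eps/2$ on each $[t_{i-1},t_i)$. Put in $S$ the time $1$ and one good time of
each $(t_{i-1},t_i)$. For large $n$, the latter lies in $\lambda_n([t_{i-1},t_i))$,
where $f_n$ oscillates by less than $\eps/2$. So every time $s$ satisfies
$d_{f_n}(s,t)\le\eps$ for some $t\in S$.

\emph{Times for the big loops.} Let $r\in A_\eps$. The map $\tau(r,\cdot)$ is injective
by \eqref{eq:tau}, so $\tau(r,y)$ is good for all but countably many $y\in(0,1]$. The
images of these $y$ by $\phi_{\Delta_r}$ are dense in $\C$, because $\phi_{\Delta_r}$
is onto, left-continuous, and continuous at $0$. Choose finitely many of them whose
images form an $\eps/(4M)$-net of $\C$, and add the times $u=\tau(r,y)$ to $S$. By
\eqref{eq:tau}, \eqref{eq:conv} and Lemma~\ref{lem:good}, for large $n$ these times
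satisfy $x_{r_n}^u(f_n)>0$ and $h_{r_n}^u(f_n)\le\eps$, and their angles
$p_{r_n}^u(f_n)$ form an $\eps/(2M)$-net of $\C$.

\emph{Conclusion.} Let $n$ be large, let $s$ be any time, and take $t\in S$ with
$d_{f_n}(s,t)\le\eps$. If $(s,t)$ has no fork for $f_n$, or if the jump at its fork is
at most $\eps$, then $D_n(s,t)\le K\eps+\eps$ by Lemma~\ref{lem:bounds}$(iii)$.
Otherwise, the fork is $r_n$ for some $r\in A_\eps$ by \eqref{eq:big}, and
$h_{r_n}^s(f_n)\le\eps$ by Lemma~\ref{lem:measure}$(ii)$. One of the times $u$ chosen
for $r$ has its angle on the loop $r_n$ within $\eps/(2M)$ of that of $s$.
Lemma~\ref{lem:bounds}$(ii)$ then gives $D_n(s,u)\le2K\eps+\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $S$ be given by Lemma~\ref{lem:net} and set $\alpha=3K\eps$. Denote by $\pi_n$ and
$\pi$ the projections onto $\V_{f_n}$ and $\V_f$, and define
\[
\mathcal R_n=\bigcup_{a\in S}\big\{(\pi_n(s),\pi(t)):D_n(s,a)\le2\alpha\text{ and }D(t,a)\le2\alpha\big\}.
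\]
This set is compact and contains the pair of roots. For large $n$, it projects onto
both spaces. Moreover,
\[
\operatorname{dis}(\mathcal R_n)\le8\alpha+\max_{a,b\in S}|D_n(a,b)-D(a,b)|,
\]
and the maximum tends to $0$ by Lemma~\ref{lem:good}. Let $\nu_n$ be the law of
$(\pi_n(U),\pi(U))$ with $U$ uniform on $[0,1]$. For $t\in G$, there is $a\in S$ with
$D(t,a)\le\alpha$. Then $D_n(t,a)\le2\alpha$ for large $n$, so that
$(\pi_n(t),\pi(t))\in\mathcal R_n$. As $U\in G$ almost surely, dominated convergence
gives $\nu_n(\mathcal R_n)\to1$. The upper limit of the GHP distances is thus at most
$4\alpha$, which is arbitrarily small.\cq

\begin{remark}
Assumptions $(a)$ and $(b)$ only served to make the angles converge at $t=1$ and
outside a countable set of times. The same proof therefore works under a weaker
assumption: for each jump time $r$, the map $(\Delta,y)\mapsto\phi_\Delta(y)$ is
continuous at $(\Delta_r,x_r^t/\Delta_r)$ for all but countably many $t\in[-1,1]$.\cq
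\end{remark}

\section{Convergence of the pseudo-distances}\label{sec:func}

We keep the notation of Section~\ref{sec:limit}. Given Lemma~\ref{lem:good},
Theorem~\ref{thm:func} reduces to the following statement.

\begin{lemma}\label{lem:part}
For each $\eps>0$, there are subdivisions $(t_i)_{0\le i\le k}$ and
$(t_i^n)_{0\le i\le k}$ of $[-1,1]$, with $t_i^n\to t_i$, such that the $D$-diameter of
each $[t_{i-1},t_i)$ and, for large $n$, the $D_n$-diameter of each
$[t_{i-1}^n,t_i^n)$ are at most $2K\eps$.
\end{lemma}

\begin{proof}
Let $r\in A_\eps$ and let $\mu_n$ be as in \eqref{eq:mu}. Set
\[
v_r(t)=x_r^t/\Delta_r\qquad\text{and}\qquad
v_r^n(t)=\mu_n\big(x_{r_n}^t(f_n)/\Delta_{r_n}(f_n)\big).
\]
The function $v_r$ vanishes before $r$. On $[r,1]$, it is continuous and
non-increasing, from $1$ to $0$. The same holds for $v_r^n$ with $r_n$ in place of $r$,
and $v_r^n\to v_r$ at the continuity times of $f$ by \eqref{eq:conv}.

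Cut $[0,1]$ at finitely many levels $y\in(0,1)$ into right-closed cells on which
$\phi_{\Delta_r}$ oscillates by less than $\eps/(2M)$. We may assume that $v_r$ takes
each level only once. For a discontinuity point of $\phi_{\Delta_r}$, this is $(b)$.
Any other level can be moved slightly, and $v_r$ takes only countably many values more
than once. For each level $y$, we define the \emph{crossing times}
\[
T=\tau(r,y)>r\qquad\text{and}\qquad T^n=\inf\{t\ge r_n:v_r^n(t)\le y\}.
\]
Since $v_r>y$ on $[r,T)$ and $v_r<y$ on $(T,1]$, monotonicity gives $T^n\to T$.

No jump time $q>r$ satisfies $q\preceq T$. Otherwise, by
Lemma~\ref{lem:measure}$(iii)$, $v_r$ would equal $y$ on $\{t:q\preceq t\}$, an
interval of positive length. Hence $T$ is not a jump time, and each crossing time $T$
comes from a single pair $(r,y)$.

Take a subdivision $(t_i)$ that contains $A_\eps$ and all the crossing times $T$, such
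that $f$ oscillates by less than $\eps/2$ on each $[t_{i-1},t_i)$. Set $t_i^n=T^n$ if
$t_i$ is a crossing time $T$, and $t_i^n=\lambda_n(t_i)$ otherwise. Then
$\lambda_n^{-1}(t_i^n)\to t_i$, with equality when $t_i$ is a jump time. So, for large
$n$, the $t_i^n$ form a subdivision and $f_n$ oscillates by less than $\eps/2$ on each
$[t_{i-1}^n,t_i^n)$. On such an interval, each $v_r^n$ stays in one cell, because $r_n$
and the $T^n$ are subdivision points. By \eqref{eq:mu}, for large $n$ the angle
$t\mapsto p_{r_n}^t(f_n)$ oscillates there by less than $\eps/(2M)$.

For $s,t\in[t_{i-1}^n,t_i^n)$, we thus have $d_{f_n}(s,t)\le\eps$. By \eqref{eq:big},
the term coming from the fork in Lemma~\ref{lem:bounds}$(iii)$ is also at most $\eps$.
Hence $D_n(s,t)\le2K\eps$. The bound for $D$ is the case $f_n=f$ with $\lambda_n$ and
$\mu_n$ equal to the identity, for which $t_i^n=t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:func}]
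Let $\kappa_n$ send each $t_i$ to $t_i^n$ and be affine in between, so that
$\kappa_n\to\mathsf{id}$ uniformly. Choose a good time $a_i\in(t_{i-1},t_i)$ for
$1\le i\le k$, and set $a_{k+1}=1$. For large $n$, we also have
$a_i\in[t_{i-1}^n,t_i^n)$ for $1\le i\le k$, and therefore
\[
\sup_{s,t}\big|D_n(\kappa_n(s),\kappa_n(t))-D(s,t)\big|
\le8K\eps+\max_{i,j}|D_n(a_i,a_j)-D(a_i,a_j)| .
\]
The maximum tends to $0$ by Lemma~\ref{lem:good}. A diagonal argument in $\eps$
completes the proof.
\end{proof}

\end{document}
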